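\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\setlist[enumerate,1]{leftmargin=1cm,label=(\roman*),ref=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title[Hypercube hash tables with departures]{Hypercube hash tables with departures:\\ constant load balance under joins and leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the distributed hash table of Adler, Halperin, Karp, and Vazirani, processors own the cells of a dyadic partition of the hypercube, and a joining processor halves the largest cell next to a random point. Their analysis shows that all cells have comparable size provided that no processor ever leaves. We prove that this balance survives departures, each being repaired by merging two smallest cells next to the leaver. The bound is uniform in time and holds whenever the population is a fixed fraction of its peak. An adaptive adversary may order the operations and bias the choice of leaver by a constant factor. With a bounded expected number of extra lookups per departure, the adversary may choose the leavers outright for polynomially many steps. The main tool is a potential that contracts at a rate proportional to the dimension of the hypercube.
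\end{abstract}

\maketitle

\section{Introduction}

The hash table of Adler, Halperin, Karp, and Vazirani \cite{AHKV} is a randomly evolving binary tree with one processor at each leaf. A leaf at depth $j$ is a binary string of length $j$. Its processor stores the keys whose hash values begin with that string, and so carries a fraction $2^{-j}$ of the load. Two leaves are neighbours if they own hash values that differ in a single bit, so that the processors form an approximate hypercube. A new processor \emph{joins} by looking up a uniform random hash value, inspecting the leaf that owns it and the neighbours of that leaf, and splitting a shallowest one. It is shown in \cite{AHKV} that after $n$ joins, all depths are $\log n+O(1)$ with high probability. Here and below, $\log$ is to base two. This gives a constant ratio between loads, with $O(\log n)$ pointers per processor and $O(\log n)$ steps per lookup.

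That analysis is for a population that only grows. Whether the scheme stays balanced when processors also leave has, to our knowledge, remained open; the absence of an analysis of departures was already noted by Manku \cite{Manku}. The present paper gives a positive answer for the mirror image of the join rule. In a \emph{departure}, the leaving processor inspects its own leaf and its neighbours, and a deepest one is merged with its sibling. The processor released by this merge takes the place of the leaver. Each operation changes the zones of at most two of the processors that were present before it and remain after it.

Departures cause two difficulties. First, levels of the tree that had been filled are reopened, so that the levels can no longer be treated one after another as covering problems. Second, a deep leaf need not disappear when its processor leaves, because a still deeper neighbour may be merged instead. Thus every level interacts with the levels on both sides of it, for all time.

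We call an evolution \emph{$\kappa$-fair} if, given the past, each of the $n$ processors present at a departure is the leaver with probability between $1/(\kappa n)$ and $\kappa/n$. Uniformly random departures are $1$-fair. The decision to make a step a join or a departure may depend on the entire history. We write $T_t$ for the tree after $t$ operations, $n_t$ for its number of leaves, and $\ran(T_t)$ for the difference between its largest and smallest leaf depths. The ratio of the largest load to the smallest is $2^{\ran(T_t)}$. Our results are as follows.

\begin{theorem}\label{thm:main}
Fix $\kappa\ge1$ and $b>0$. There is a constant $C=C(\kappa,b)$ for which \ref{it:fair} and \ref{it:stat} hold for all $N\ge2$.
\begin{enumerate}[itemsep=.1cm]
\item\label{it:fair} Consider a $\kappa$-fair evolution that never has more than $N$ processors. Suppose that $n_0=1$, or that $T_0$ is arbitrary and $t\ge CN\log N$. With probability at least $1-N^{-b}$, every leaf $u$ of $T_t$ has depth satisfying
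\[
\log N-C\big(1+\log(N/n_t)\big)\le |u|\le\log N+C.
\]
\item\label{it:stat} Consider the down-up chain on trees with $N$ leaves, each step of which is a uniformly random departure followed by a join. Under any stationary law, $\ran(T)\le 2C$ with probability at least $1-N^{-b}$.
\end{enumerate}
Moreover, we have the following.
\begin{enumerate}[start=3,itemsep=.1cm]
\item\label{it:adv} If each departure may use a bounded expected number of random lookups, then the load ratio stays bounded with high probability throughout any polynomial number of operations during which the population is of order $N$, even if an adaptive adversary chooses every leaver.
\item\label{it:sharp} For every $\kappa>1$, the dependence on $N/n_t$ in \ref{it:fair} cannot be removed.
\end{enumerate}
\end{theorem}

Assertion \ref{it:fair} is the combination of Propositions \ref{prop:upper} and \ref{prop:lower}, and \ref{it:stat} is derived from it in Section \ref{sec:rest}. The precise forms of \ref{it:adv} and \ref{it:sharp} are Theorem \ref{thm:adv} and Proposition \ref{prop:sharp}. In the absence of departures we may take $N=n_t$, and \ref{it:fair} gives the balance theorem of \cite{AHKV}.

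We leave two questions open. For $\kappa=1$, we do not know whether the ratio stays bounded when the population shrinks quickly by an unbounded factor. We also prove nothing about the other natural reversal of the join rule, in which the inspection for a departure starts at the owner of a single uniform hash value. Our constants have not been optimized.

\subsection{Related work on identifier management and balanced allocations}

The splitting of zones goes back to the content-addressable network of Ratnasamy et al.\ \cite{CAN}. The proof in \cite{AHKV} rests on a structured coupon collector process, in which a random vertex of a graph is covered if it is not yet covered, and otherwise covers a random uncovered neighbour. It is shown there that the hypercube is covered in linear time. Alon \cite{Alon} and Dimitrov and Plaxton \cite{DP} studied this process on general regular graphs. Lemma \ref{lem:join} below is a drift inequality that expresses the same rapid covering, but it holds at all levels simultaneously and for every tree. This is what lets us interleave it with departures.

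Other protocols are known to achieve a constant load ratio. Manku's protocol \cite{Manku} handles joins and random departures with ratio at most $4$ by inspecting a subtree with logarithmically many leaves. Kenthapadi and Manku \cite{KM} analyze joins that combine random lookups with inspections of nearby arcs of a circle. See also Naor and Wieder \cite{NW} and Karger and Ruhl \cite{KR}. These protocols place processors by different rules, and their analyses do not cover the hypercube rule. Our aim is to show that the join rule of \cite{AHKV} needs no modification.

Deletions in the classical balls-into-bins model are studied in \cite{Cole,BK,BFKN}. As in part of that literature, we measure balance against an upper bound on the population. Exponential potentials are a standard tool there; see in particular Peres, Talwar, and Wieder \cite{PTW}. The use of rejection to turn random lookups into a uniformly random processor, which we need for \ref{it:adv}, follows King and Saia \cite{KS}. The proofs below do not rely on any of these results.

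\subsection{Structure of the paper}

Section \ref{sec:prelim} records some facts about neighbourhoods in a tree. In Section \ref{sec:def} we define the evolutions and state the results in detail. We bound depths from above in Section \ref{sec:upper}, using a marking of the nodes at one level. We bound them from below in Section \ref{sec:lower}, using a potential whose behaviour at departures is estimated in Appendix \ref{sec:app}. Section \ref{sec:rest} contains the remaining proofs.

\section{Preliminaries on trees and hypercube neighbourhoods}\label{sec:prelim}

We equip $\{0,1\}^{\mathbb N}$ with the uniform measure $dx$. For a binary string $w$, we write $|w|$ for its length and $[w]$ for the set of sequences that begin with $w$, which has measure $2^{-|w|}$. The prefix of length $j$ of a string or sequence $x$ is $x|j$. The parent of a non-empty string $w$ is $w^-:=w|(|w|-1)$. Let $B(w)$ consist of $w$ and the $|w|$ strings obtained by changing one of its bits. Note that $v\in B(w)$ if and only if $w\in B(v)$.

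We identify a \emph{tree} with its set $T$ of internal nodes, a finite and possibly empty set of strings that is closed under taking prefixes. Its \emph{leaves} are the strings outside $T$ all of whose proper prefixes are in $T$. There are $\#T+1$ leaves, and their \emph{zones} $[u]$ partition $\{0,1\}^{\mathbb N}$. A \emph{cherry} is an element of $T$ whose two children are leaves. To \emph{split} a leaf is to add it to $T$, and to \emph{merge} a cherry is to remove it from $T$.

Two distinct leaves are \emph{neighbours} if their zones contain points that differ in exactly one bit. For distinct leaves $u,v$ with $|v|=j\le|u|$, this holds if and only if $v\in B(u|j)$.

For any string $w$, let
\[
m(w):=\#\big(B(w)\setminus T\big).
\]
The parents of the elements of $B(w)$ form exactly the set $B(w^-)$. Hence $m(w)=0$ implies $m(w^-)=0$. We say that $w$ is \emph{shadowed} if it is non-empty and $m(w^-)\ge1$, and that $w$ is \emph{active} if it is not shadowed and $m(w)\ge1$. Define
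\[
h(x):=\min\{j\ge0\colon m(x|j)\ge1\},\qquad x\in\{0,1\}^{\mathbb N}.
\]
Then $x|j$ is active precisely when $j=h(x)$, and shadowed precisely when $j>h(x)$. In particular, the sets $[w]$ with $w$ active partition $\{0,1\}^{\mathbb N}$.

\begin{lemma}\label{lem:basic}
Let $T$ be a tree and $u$ a leaf.
\begin{enumerate}
\item\label{it:b1} If $w$ is active then the $m(w)$ elements of $B(w)\setminus T$ are leaves.
\item\label{it:b2} If $x\in[u]$ then $h(x)\le|u|$, and the shallowest leaves among $u$ and its neighbours are the elements of $B(x|h(x))\setminus T$.
\item\label{it:b3} Suppose that $T\ne\emptyset$. If no neighbour of $u$ is deeper than $u$, then $B(u)\cap T=\emptyset$ and $u^-$ is a cherry. Otherwise, the parent of each deepest neighbour of $u$ is a cherry, both of whose children are neighbours of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:b1} This is clear for the empty string. Otherwise, the parents of these strings lie in $B(w^-)\subseteq T$.

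\ref{it:b2} We have $m(u)\ge1$, so $h(x)\le|u|$. For $j\le|u|$, the leaves of depth $j$ among $u$ and its neighbours are the leaves in $B(x|j)$. There are none for $j<h(x)$, and \ref{it:b1} identifies them for $j=h(x)$.

\ref{it:b3} Every leaf that extends an element of $B(u)\setminus\{u\}$ is a neighbour of $u$. So if $B(u)$ meets $T$ then $u$ has a deeper neighbour. This gives the first claim, as the sibling of $u$ is in $B(u)$. If $v$ is a deepest neighbour and $|v|>|u|$, then $v^-$ extends an element of $B(u)\setminus\{u\}$. All leaves that extend $v^-$ are therefore neighbours of $u$ and have depth at most $|v|$.
\end{proof}

We will repeatedly use the following form of a drift bound. If non-negative bounded adapted processes satisfy $\bE[X_{s+1}\,|\,\cF_s]\le e^{-\rho}X_s+G_s$, with $\rho>0$ and $\bE G_s\le g$ for all $s$, then summing a geometric series gives
\begin{equation}\label{eq:drift}
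\bE X_t\le e^{-\rho t}\,\bE X_0+g(1+1/\rho).
\end{equation}

\section{Definitions of tree evolutions and statements of main results}\label{sec:def}

\subsection{Joins and departures}

\begin{definition}[Join]\label{def:join}
Choose a uniform point $x$, and let $u$ be the leaf with $x\in[u]$. If no neighbour of $u$ is shallower than $u$, split $u$. Otherwise, split a uniform choice among the shallowest neighbours of $u$.
\end{definition}

By Lemma \ref{lem:basic}\ref{it:b2}, a join can be described in terms of the active prefix $w=x|h(x)$. If $w\notin T$ then $w$ is split, and if $w\in T$ then a uniform element of $B(w)\setminus T$ is split. Hence a leaf $v$ is split with probability $2^{-|v|}p_v$, where
\begin{equation}\label{eq:pv}
p_v:=\cf\{v\text{ is active}\}+\sum_{w\in B(v)\cap T,\ w\text{ active}}\frac1{m(w)}.
\end{equation}

\begin{definition}[Departure]\label{def:dep}
Let $u$ be a leaf of $T\neq\emptyset$. In a \emph{departure at $u$}, if no neighbour of $u$ is deeper than $u$, merge $u^-$. Otherwise, merge the parent of a uniform choice among the deepest neighbours of $u$.
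\end{definition}

This is well defined by Lemma \ref{lem:basic}\ref{it:b3}. In the second case, one of the two processors at the merged cherry moves to $u$. The new tree depends only on the old tree, the leaf $u$, and the uniform choice, so we need not keep track of which processor sits where.

\subsection{Fair evolutions}

\begin{definition}\label{def:fair}
Let $\kappa\ge1$ and $N\ge2$. A process $(T_s,s\ge0)$ of trees with $n_s\le N$ leaves, adapted to a filtration $(\cF_s)$, is a \emph{$\kappa$-fair evolution with capacity $N$} if the following hold for each $s$.
\begin{enumerate}
\item $T_{s+1}$ arises from $T_s$ by a join or by a departure, and which of the two occurs is $\cF_s$-measurable.
\item Given $\cF_s$, a join follows Definition \ref{def:join}. A departure follows Definition \ref{def:dep} at a random leaf, which takes each value with conditional probability in $[1/(\kappa n_s),\kappa/n_s]$.
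\end{enumerate}
We take the random choices made in this step to be $\cF_{s+1}$-measurable.
\end{definition}

For example, fairness holds if processors leave at hazard rates that may depend on the history but lie within a factor $\kappa$ of one another.

\begin{proposition}\label{prop:upper}
Let $b>0$, and consider a $\kappa$-fair evolution with capacity $N$. If $n_0=1$ or $t\ge12\kappa N\ln(8N^{b+1})$, then with probability at least $1-N^{-b}/2$, all leaves of $T_t$ have depth at most $\log N+\log\kappa+8b+50$.
\end{proposition}

\begin{proposition}\label{prop:lower}
Let $b>0$ and $\kappa\ge1$. There is a constant $C$ with the following property. In a $\kappa$-fair evolution with capacity $N$, if $n_0=1$ or $t\ge2N\log N$, then with probability at least $1-N^{-b}/2$, all leaves of $T_t$ have depth at least $\log N-C(1+\log(N/n_t))$.
\end{proposition}

We prove these in Sections \ref{sec:upper} and \ref{sec:lower}. The other performance measures of \cite{AHKV} follow.

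\begin{corollary}\label{cor:cost}
Fix $\delta\in(0,1]$. On the event described in Theorem \ref{thm:main}\ref{it:fair}, if $n_t\ge\delta N$ then the load ratio is $O(1)$, every processor has $O(\log N)$ neighbours, and every lookup takes at most $\log N+C$ steps. The implied constants depend only on $\kappa$, $b$, and $\delta$.
\end{corollary}

\begin{remark}
Since the initial tree may be arbitrary, the results can be applied to any window of at least $CN\log N$ operations in which the population is at most $N$. Thus only the recent peak matters, and the scheme recovers from any corruption of the tree.
\end{remark}

The next statement shows that some dependence on the peak is needed.

\begin{proposition}\label{prop:sharp}
Let $\kappa>1$ and $\Delta\in\mathbb N$. There is an integer $M$ such that the following holds for all large $n$. From any tree with $Mn$ leaves, there is a $\kappa$-fair sequence of $(M-1)n$ departures during which the range exceeds $\Delta$ with probability at least $1/2$.
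\end{proposition}

\subsection{Delegated departures}

When the leaver is chosen by an adversary, we let another leaf perform the inspection.

\begin{definition}\label{def:deleg}
Fix $\Delta\in\mathbb N$. In a \emph{$\Delta$-delegated departure} of the processor at $u$, independent uniform points are looked up until one is accepted. A point in the zone of a leaf $v$ is accepted with probability $\min\{1,2^{|v|-|u|-\Delta}\}$. The tree then undergoes a departure at the accepted leaf.
\end{definition}

If the leaver is not at one of the two merged leaves, then the processor released by the merge moves to $u$. As before, at most one processor is relocated.

\begin{theorem}\label{thm:adv}
Fix $\delta\in(0,1)$ and $b>0$. There is $\Delta=\Delta(\delta,b)$ such that the following holds for all $N\ge2$. Build a tree with $\lceil\delta N\rceil$ leaves by joins, starting from a single leaf. Then let an adversary who sees the whole history request up to $N^b$ joins and $\Delta$-delegated departures of processors of its choice, keeping the population in $[\delta N,N]$. With probability at least $1-N^{-b}$, the range is at most $\Delta$ throughout these requests. Whenever the range is at most $\Delta$, a departure uses at most $4^\Delta$ lookups in expectation.
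\end{theorem}

\section{Proof of the upper bound on depths}\label{sec:upper}

Throughout this section we fix
\[
z:=2^{8(b+5)}\qquad\text{and}\qquad j:=\big\lceil\log(144\kappa zN)\big\rceil .
\]
Then $j+1\le\log N+\log\kappa+8b+50$. We call the elements of $T_s$ of length greater than $j$ \emph{deep}, and write $Y_s$ for their number. If $Y_t=0$ then all leaves have depth at most $j+1$, so our task is to bound $\bP(Y_t\ge1)$.

\subsection{Regular and irregular nodes}

A string $w$ of length $j$ is \emph{heavy} if $\#(B(w)\cap T_s)\ge(j+1)/2$. We mark each element of $T_s$ of length $j$ as \emph{regular} or \emph{irregular}, according to the following rules.
\begin{itemize}
\item At time $0$, all are irregular.
\item A node of length $j$ created by a join with point $x$ is irregular if $x|j$ was heavy before the join, and regular otherwise.
\item Consider a departure at a leaf $u$ with $|u|>j$, and let $v=u|j$. The merged cherry is either $u^-$ or has length at least $|u|$, so it is either $v$ or a deep node. In the latter case, $v$ becomes irregular.
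\end{itemize}
Marks do not change otherwise, and a mark disappears with its node. Let $Z_s$ be the number of irregular nodes, and $R_s(w)$ the number of regular nodes in $B(w)$.

The point of the third rule is that a regular node ceases to be regular as soon as a departure occurs at any leaf that extends it. Each time this fails to remove the node, the failure is paid for by the removal of a deep node.

\begin{lemma}\label{lem:regular}
For all $s\ge0$ and all strings $w$ of length $j$,
\[
\bP\big(R_s(w)\ge(j+1)/4\big)\le\eta:=2^{-(b+3)(j+1)}.
\]
\end{lemma}

\begin{proof}
Let $\sigma:=(j+1)/(24\kappa N)$ and $V_s:=z^{R_s(w)}e^{-\sigma n_s}$.

Consider a join. A string $w'$ of length $j$ that is not heavy has $m(w')>(j+1)/2$. As in \eqref{eq:pv}, a given string of length $j$ is therefore created as a regular node with probability at most $2^{-j}(1+2j/(j+1))\le3\cdot2^{-j}$. Thus $R_s(w)$ increases, by one, with probability at most $3(j+1)2^{-j}\le\sigma/(2z)$. It follows that
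\[
\bE[V_{s+1}\,|\,\cF_s]\le(1+\sigma/2)e^{-\sigma}V_s\le e^{-\sigma/2}V_s.
\]

At a departure, $R_s(w)$ cannot increase. At least $R_s(w)$ leaves extend regular nodes of $B(w)$, and a departure at any of them decreases $R_s(w)$. If $R_s(w)\ge(j+1)/8$, this gives
\[
\bE[V_{s+1}\,|\,\cF_s]\le\Big(1-\frac{R_s(w)}{2\kappa N}\Big)e^{\sigma}V_s\le e^{-\sigma/2}V_s.
\]
Otherwise, $V_{s+1}\le z^{(j+1)/8}$.

Since $V_0\le1$, the bound \eqref{eq:drift} yields $\bE V_s\le z^{(j+1)/8}(2+2/\sigma)\le z^{(j+1)/8}2^j$. By Markov's inequality, the probability in the statement is at most
\[
z^{-(j+1)/4}e^{\sigma N}\,\bE V_s\le z^{-(j+1)/8}e^{(j+1)/24}2^j\le\eta.\qedhere
\]
\end{proof}

\subsection{Deep nodes}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $W_s:=Z_s+2Y_s$ and $\rho:=1/(6\kappa N)$.

A departure never increases $W_s$, since a node becomes irregular only when a deep node is removed. It decreases $W_s$ by at least one if it occurs at a leaf that extends an irregular node, or at a leaf of depth at least $j+2$. There are at least $Z_s$ leaves of the first kind. There are at least $Y_s$ of the second kind, because a binary tree has more leaves than internal nodes. As $\max\{Z_s,Y_s\}\ge W_s/3$, at a departure we have
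\begin{equation}\label{eq:Wdep}
\bE[W_{s+1}\,|\,\cF_s]\le(1-2\rho)W_s.
\end{equation}

A join with point $x$ creates a node of length $h(x)$. If $h(x)>j$ then $B(x|j)\subseteq T_s$. Hence a join can increase $W_s$ only if $x|j$ is heavy, and then by at most $2$. If $w$ is heavy, then $B(w)$ contains at least $(j+1)/4$ regular nodes or at least $(j+1)/4$ irregular nodes. Each irregular node lies in $j+1$ of the sets $B(w)$, so the second alternative holds for at most $4Z_s$ strings $w$. Let $G_s$ be the fraction of strings of length $j$ for which the first alternative holds. Then at a join,
\begin{equation}\label{eq:Wjoin}
\bE[W_{s+1}\,|\,\cF_s]\le W_s+2G_s+8\cdot2^{-j}Z_s\le(1+\rho/2)W_s+2G_s.
\end{equation}

Set $U_s:=W_se^{-\rho n_s}$. By \eqref{eq:Wdep} and \eqref{eq:Wjoin}, both kinds of step satisfy
\[
\bE[U_{s+1}\,|\,\cF_s]\le e^{-\rho/2}U_s+2G_s.
\]
Lemma \ref{lem:regular} gives $\bE G_s\le\eta$. Using $e^{\rho N}\le2$ and \eqref{eq:drift}, we obtain
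\[
\bP(Y_t\ge1)\le\tfrac12\bE W_t\le\bE U_t\le e^{-t/(12\kappa N)}\,\bE W_0+2\eta(1+12\kappa N).
\]
The last term is at most $2^j\eta\le N^{-b}/4$. We have $W_0=0$ if $n_0=1$, and $W_0\le2N$ in general. So under either hypothesis, the first term is also at most $N^{-b}/4$.
\end{proof}

\section{Proof of the lower bound on depths}\label{sec:lower}

When the population doubles, a whole level has to be filled in $O(n)$ steps. The joins that land in the zone of a given shallow leaf are too few for this by a logarithmic factor. We need a potential that also detects the joins passed on to that leaf by its neighbours.

\subsection{A lexicographic potential}

Let $\lambda:=16$ and $\theta_j:=\lambda^{-j(j+1)/2}$, so that $\theta_0=1$ and $\theta_j=\lambda^{j+1}\theta_{j+1}$. For a string $w$ that is not shadowed, let
\[
f(w):=\theta_{|w|+1}\,\lambda^{m(w)}.
\]
We define
\[
F(x):=f\big(x|h(x)\big)\qquad\text{and}\qquad\Psi(T):=\int F(x)\,dx=\sum_{w\text{ active}}2^{-|w|}f(w).
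\]
An active string $w$ has $1\le m(w)\le|w|+1$, and so
\begin{equation}\label{eq:Fbounds}
\lambda\theta_{h(x)+1}\le F(x)\le\theta_{h(x)}.
\end{equation}
Thus $F$ ranks points first by the depth of the shallowest leaves that they see, and then by the number of such leaves. We have $\Psi\le1$. By Lemma \ref{lem:basic}\ref{it:b2},
\begin{equation}\label{eq:detect}
\Psi(T)\ge2^{-j}\theta_{j+1}\qquad\text{if $T$ has a leaf of depth $j$.}
\end{equation}

\begin{lemma}\label{lem:join}
Let $T'$ arise from a tree $T$ by a join. For every integer $\ell\ge0$,
\[
\bE\Psi(T')\le(1-\gamma_\ell)\Psi(T)+\gamma_\ell\theta_{\ell+1},\qquad\text{where }\gamma_\ell:=\frac{(\ell+1)2^{-\ell}}{18}.
\]
\end{lemma}

\begin{lemma}\label{lem:dep}
Let $T$ have $n\ge2$ leaves, and let $T'$ arise from $T$ by a departure at a random leaf that takes each value with probability at most $\kappa/n$. For every integer $\ell\ge0$,
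\[
\bE\Psi(T')\le\Big(1+\frac{80\kappa(\ell+1)}{n}\Big)\Psi(T)+\theta_{\ell+1}.
\]
\end{lemma}

Both rates carry the factor $\ell+1$. Hence joins outweigh departures as soon as $2^\ell$ is a small enough constant multiple of $n$. We prove Lemma \ref{lem:join} next and defer Lemma \ref{lem:dep} to Appendix \ref{sec:app}.

\subsection{Contraction at a join}

\begin{proof}[Proof of Lemma \ref{lem:join}]
For a leaf $v$, let $A_v$ be the set of active strings in $B(v)$. As $v\notin T$, all other strings in $B(v)$ are shadowed. Define
\[
P_v:=\sum_{w\in A_v}f(w)\qquad\text{and}\qquad S_v:=\sum_{w\in A_v}\frac{f(w)}{m(w)}.
\]
By Lemma \ref{lem:basic}\ref{it:b1}, each active $w$ belongs to $A_v$ for exactly $m(w)$ leaves $v$. Therefore
\begin{equation}\label{eq:Psil}
\Psi_\ell:=\int_{\{h\le\ell\}}F\,dx=\sum_{v\colon|v|\le\ell}2^{-|v|}S_v,
\end{equation}
and $\Psi(T)-\Psi_\ell\le\theta_{\ell+1}$ by \eqref{eq:Fbounds}.

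Splitting a leaf $v$ of depth $j$ changes $F$ only on the sets $[w]$ with $w\in A_v$. On each of these it divides $F$ by at least $\lambda$. This is immediate if $m(w)\ge2$. If $m(w)=1$, then $h$ becomes larger than $j$ on $[w]$, and the new value of $F$ is at most $\theta_{j+1}=f(w)/\lambda$. With \eqref{eq:pv}, we get
\begin{equation}\label{eq:gain}
\Psi(T)-\bE\Psi(T')\ge\frac{15}{16}\sum_{v}4^{-|v|}p_vP_v.
\end{equation}

Call a leaf $v$ of depth $j$ \emph{bad} if $v$ is shadowed or at least $(j+1)/3$ elements of $B(v)$ are shadowed. Otherwise call it \emph{good}. We first show that bad leaves contribute little to \eqref{eq:Psil}. Since $\lambda^m/m$ increases in $m\ge1$, each term of $S_v$ is at most $\theta_j/(j+1)$, and so $S_v\le\theta_j$. Each shadowed string of length $j$ lies in $j+1$ of the sets $B(v)$. So the number of bad leaves of depth $j$ is at most $1+3$ times the number of shadowed strings of length $j$. Using \eqref{eq:Fbounds} in the last step,
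\begin{equation}\label{eq:bad}
\sum_{v\text{ bad},\ |v|\le\ell}2^{-|v|}S_v\le4\sum_{j=0}^\ell\theta_j\int\cf\{h(x)<j\}\,dx\le\frac{4\lambda}{\lambda-1}\int_{\{h\le\ell\}}\theta_{h(x)+1}\,dx\le\frac4{15}\Psi_\ell.
\end{equation}

Now let $v$ be a good leaf of depth $j$. We claim that
\begin{equation}\label{eq:good}
(j+1)S_v\le12\,p_vP_v.
\end{equation}
Note that $v$ is active and $\#A_v>2(j+1)/3$. Let $H:=A_v\cap T$. Since $\#(A_v\setminus T)\le m(v)$, at least one of the following two cases applies.

\smallskip
Case 1: $\#H\ge(j+1)/3$. Among strings of length $j$, the weight $f(w)$ increases with $m(w)$, while $1/m(w)$ decreases. By Chebyshev's sum inequality and \eqref{eq:pv},
\begin{equation}\label{eq:cheb}
\#H\sum_{w'\in H}\frac{f(w')}{m(w')}\le\Big(\sum_{w'\in H}\frac1{m(w')}\Big)\Big(\sum_{w'\in H}f(w')\Big)\le p_vP_v.
\end{equation}
For $w\in A_v$ and $w'\in H$ we have
\[
\frac{f(w)}{m(w)}\le\frac{f(w)}{m(w')}+\frac{f(w')}{m(w')}.
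\]
Indeed, the first term on the right suffices if $m(w')\le m(w)$, and the second suffices otherwise. Summing over $w$ and $w'$ and applying \eqref{eq:cheb} gives
\[
\#H\cdot S_v\le p_vP_v+\frac{\#A_v}{\#H}\,p_vP_v\le4\,p_vP_v,
\]
which implies \eqref{eq:good}.

\smallskip
Case 2: $\mu:=m(v)\ge(j+1)/3$. The terms of $S_v$ with $m(w)\ge\mu/2$ sum to at most $2P_v/\mu$. There are at most $3\mu$ other terms, and each is at most $\lambda^{-\mu/2}f(v)\le4^{-\mu}P_v$. As $3\mu^2\le4^\mu$ for integers $\mu\ge1$, we obtain $S_v\le3P_v/\mu\le9P_v/(j+1)$. Since $p_v\ge1$, this implies \eqref{eq:good}.

\smallskip
Finally, $(j+1)2^{-j}$ is non-increasing in $j\ge0$. So \eqref{eq:Psil}--\eqref{eq:good} combine to give
\[
\Psi(T)-\bE\Psi(T')\ge\frac{15}{16}\cdot\frac{(\ell+1)2^{-\ell}}{12}\cdot\frac{11}{15}\,\Psi_\ell\ge\gamma_\ell\Psi_\ell\ge\gamma_\ell\big(\Psi(T)-\theta_{\ell+1}\big).\qedhere
\]
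\end{proof}

\subsection{Combining joins and departures}

We divide $\Psi$ by a function of the population, chosen so that the quotient contracts under both kinds of step.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix an integer $K\ge1$ with $2^K\ge5760\kappa(K+2)$. Write $L(n):=\lfloor\log n\rfloor$ and $L:=L(N)$. We may assume that $L\ge2K$, since otherwise the claim is trivial with $C=2K+1$. For $1\le n\le N$, define
\[
\epsilon_n:=\frac{160\kappa(L(n)+2)}{n}\qquad\text{and}\qquad\Gamma(n):=\theta_{L-K}\exp\Big(\sum_{i=n}^{N-1}\epsilon_i\Big).
\]
The function $\Gamma$ is decreasing. For $K\le i<L$, we have
\[
\Gamma(2^i)/\Gamma(2^{i+1})\ge e^{80(i+2)}\ge\lambda^{i-K+1}=\theta_{i-K}/\theta_{i+1-K}.
\]
By downward induction, $\Gamma(2^i)\ge\theta_{i-K}$ for $K\le i\le L$. Since $n+1\le\min\{2^{L(n)+1},N\}$ for $n<N$, we deduce that
\begin{equation}\label{eq:env}
\Gamma(n+1)\ge\theta_{\max\{L(n)-K+1,\,0\}},\qquad1\le n<N.
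\end{equation}

Let $X_s:=\Psi(T_s)/\Gamma(n_s)$. We claim that a step between populations $n$ and $n+1$, in either direction, satisfies
\begin{equation}\label{eq:X}
\bE[X_{s+1}\,|\,\cF_s]\le e^{-\epsilon_n/2}X_s+1.
\end{equation}

Consider first a join from $n$ to $n+1$. If $L(n)<K$, then $X_{s+1}\le1$ by \eqref{eq:env}. Otherwise, we apply Lemma \ref{lem:join} with $\ell=L(n)-K$. We have $(\ell+1)(K+2)\ge L(n)+2$ and $2^{-\ell}\ge2^K/n$, so our choice of $K$ gives $\gamma_\ell\ge2\epsilon_n$. By \eqref{eq:env},
\[
\bE[X_{s+1}\,|\,\cF_s]\le(1-\gamma_\ell)e^{\epsilon_n}X_s+\theta_{\ell+1}/\Gamma(n+1)\le e^{-\epsilon_n}X_s+1.
\]
For a departure from $n+1$ to $n$, we apply Lemma \ref{lem:dep} with $\ell=L(n)+1$. Again by \eqref{eq:env},
\[
\bE[X_{s+1}\,|\,\cF_s]\le(1+\epsilon_n/2)e^{-\epsilon_n}X_s+\theta_{\ell+1}/\Gamma(n)\le e^{-\epsilon_n/2}X_s+1.
\]
This proves \eqref{eq:X}.

The sequence $(1+\log n)/n$, $n\ge1$, is non-increasing, so $\epsilon_n/2\ge(L+1)/N$ for $n\le N$. Hence \eqref{eq:drift} gives
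\[
\bE X_t\le e^{-t(L+1)/N}\,\bE X_0+1+N.
\]
If $n_0=1$ then $X_0\le1$, as $\Gamma(1)\ge\Gamma(2^K)\ge1$. In general $X_0\le1/\theta_{L-K}\le e^{2L(L+1)}$. Under either hypothesis, therefore, $\bE X_t\le N+2\le2N$. So with probability at least $1-N^{-b}/2$, we have $X_t\le4N^{b+1}$.

On this event, suppose that $T_t$ has a leaf of depth $j=L-K-1-k$ with $k\ge1$. Then
\[
\theta_{j+1}/\theta_{L-K}=\lambda^{(j+2)+\cdots+(L-K)}\ge\lambda^{k(L-K)/2}\ge2^{kL}.
\]
On the other hand, by \eqref{eq:detect},
\[
\frac{\theta_{j+1}}{\theta_{L-K}}\le2^jX_t\,\frac{\Gamma(n_t)}{\theta_{L-K}}\le2^L\cdot4N^{b+1}\exp\Big(160\kappa(L+2)\big(1+\ln(N/n_t)\big)\Big).
\]
We take logarithms and divide by $L$. Since $N<2^{L+1}$, this yields $k\le C'(1+\log(N/n_t))$ for a constant $C'=C'(\kappa,b)$. The proposition follows with $C=\max\{C'+K+2,\,2K+1\}$.
\end{proof}

\section{Proofs of remaining results}\label{sec:rest}

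\begin{proof}[Proof of Theorem \ref{thm:main}\ref{it:fair}--\ref{it:stat} and Corollary \ref{cor:cost}]
Assertion \ref{it:fair} follows from Propositions \ref{prop:upper} and \ref{prop:lower} by a union bound. The down-up chain, observed after each half-step, is a $1$-fair evolution with capacity $N$, and so it is also $\kappa$-fair. Starting it in a stationary law and applying \ref{it:fair} at a large even time gives \ref{it:stat}.

In the setting of the corollary, the range is at most $\Delta:=C(2+\log(1/\delta))$. For each bit of a leaf $u$, the neighbours of $u$ across that bit are either a single leaf or at most $2^\Delta$ leaves extending one element of $B(u)$. So $u$ has at most $2^\Delta|u|$ neighbours. A lookup starts from a point in the current zone and corrects its bits in order, up to the maximal depth. Each correction stays in the same zone or moves to a neighbour.
\end{proof}

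\begin{proof}[Proof of Theorem \ref{thm:adv}]
Let $C=C(1,2b+1)$ be the constant of Theorem \ref{thm:main}, and set $\Delta:=\lceil C(2+\log(1/\delta))\rceil$. Suppose that the range is at most $\Delta$. Then $-2\Delta\le|v|-|u|-\Delta\le0$ for all leaves $u,v$. So each lookup in Definition \ref{def:deleg} is accepted with probability at least $4^{-\Delta}$. Moreover, it is accepted at a given leaf $v$ with probability $2^{-|u|-\Delta}$, which does not depend on $v$. The accepted leaf is thus uniform, whichever $u$ the adversary has chosen.

Let $\tau$ be the first time, from the end of the initial joins onwards, at which the range exceeds $\Delta$. Follow the given process until $\tau$ or until the requests end, whichever comes first. After that, continue with joins and uniform departures in any order that respects the capacity. The result is a $1$-fair evolution with capacity $N$ and $n_0=1$. If $\tau$ occurs during the requests, then $n_\tau\ge\delta N$, so this evolution violates the bounds of Theorem \ref{thm:main}\ref{it:fair} at time $\tau$. There are at most $N^b+1$ possible values of $\tau$. The probability of this event is therefore at most $(N^b+1)N^{-2b-1}\le N^{-b}$.
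\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\alpha:=(1-1/\kappa)/2$. Choose an integer $D$ with $(8/\alpha+1)2^\Delta/\sqrt D\le1/2$, and then an integer $M\ge e^{2D}$. Suppose that $n\ge2^{D+\Delta+1}$, and let $\tau$ be the first time that the range exceeds $\Delta$. We may assume that $\tau>0$. Before $\tau$, all leaves have depth at least $D+1$. Let $\varphi(u)$ be the number of ones among the first $D$ bits of $u$. For $s\le\tau$, let $\mu_s\in[0,D]$ be the average of $\varphi$ over the leaves of $T_s$.

Let $s<\tau$. The zones have total measure one, so every leaf $u$ satisfies $1/n_s\le2^{\Delta-|u|}$. The fraction of leaves with $\varphi(u)=i$ is therefore at most $2^{\Delta-D}\binom Di\le2^\Delta/\sqrt D$. By the choice of $D$, at least half of the leaves have $|\varphi(u)-\mu_s|\ge4/\alpha$. So the average of $|\varphi-\mu_s|$ over the leaves is at least $2/\alpha$.

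Let $g(u):=\operatorname{sign}(\varphi(u)-\mu_s)$, with average $\bar g$ over the leaves. We let the departure occur at $u$ with probability
\[
\big(1-\alpha(g(u)-\bar g)\big)/n_s .
\]
This is $\kappa$-fair, since $1-2\alpha=1/\kappa$ and $1+2\alpha\le\kappa$. From time $\tau$ onwards we use uniform departures. Under the above law, the mean of $\mu_s-\varphi(u)$ is $\alpha$ times the average of $|\varphi-\mu_s|$, which is at least $2$. The merged cherry $c$ is the parent of $u$ or of a neighbour of $u$, so $|\varphi(c)-\varphi(u)|\le1$. Both children of $c$ have the value $\varphi(c)$. Hence
\[
\bE[\mu_{s+1}-\mu_s\,|\,\cF_s]=\frac{\bE[\mu_s-\varphi(c)\,|\,\cF_s]}{n_s-1}\ge\frac1{n_s-1}.
\]
With $t=(M-1)n$, summing over $s<\min\{\tau,t\}$ gives
\[
D\ge\bP(\tau\ge t)\sum_{i=n}^{Mn-1}\frac1i\ge\bP(\tau\ge t)\ln M .
\]
Thus $\bP(\tau\ge t)\le1/2$.
\end{proof}

To deduce Theorem \ref{thm:main}\ref{it:sharp}, suppose that \ref{it:fair} held for some $\kappa>1$ and $b=2$ without the term $\log(N/n_t)$. Take $\Delta\ge2C$, build a tree with $N=Mn$ leaves by joins, and apply the departures of Proposition \ref{prop:sharp}. By a union bound, the range would exceed $\Delta$ during these departures with probability at most $1/N$, a contradiction.

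\appendix

\section{Proof of Lemma \ref{lem:dep}}\label{sec:app}

Suppose that a departure merges a cherry $c$ of length $j$. This changes $F$ only on the sets $[w]$ for which $w\in B(c)$ is not shadowed. Such a string $w$ is active in $T'$, and the new value of $F$ on $[w]$ is $\lambda f(w)$. Here $f$ and $m$ always refer to $T$. As $c\in B(w)\cap T$, we have $m(w)\le j$ and $\lambda f(w)\le\theta_j$. Thus
\begin{equation}\label{eq:incr}
\Psi(T')-\Psi(T)\le\sum_{w\in B(c)\text{ not shadowed}}\lambda2^{-j}f(w)\le(j+1)2^{-j}\theta_j.
\end{equation}

The length $j=j(u)$ is determined by the leaf $u$ at which the departure occurs. If $j(u)>\ell$, then \eqref{eq:incr} is at most $\theta_{\ell+1}$. For the other leaves, let $I(u)$ be the expectation of the middle expression in \eqref{eq:incr} for a departure at $u$. It suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{u\colon j(u)\le\ell}I(u)\le5\lambda(\ell+1)\Psi(T).
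\end{equation}
We charge some of the terms of $I(u)$ to $\int_{[u]}F\,dx$, and the others to the active strings $w$ that index them. Each leaf $u$ with $j=j(u)\le\ell$ falls into one of three cases.

\smallskip
Case 1: no neighbour of $u$ is deeper than $u$. Then $c=u^-$, and $m(u)=j+2$ by Lemma \ref{lem:basic}\ref{it:b3}. If $u$ is active, then $F=\theta_{j+2}\lambda^{j+2}=\theta_{j+1}$ on $[u]$. If $u$ is shadowed, then $F\ge\theta_{j+1}$ on $[u]$ by \eqref{eq:Fbounds}. So the terms of \eqref{eq:incr} with $m(w)=0$ sum to at most
\[
(j+1)\lambda2^{-j}\theta_{j+1}\le2\lambda(\ell+1)\int_{[u]}F\,dx.
\]
The other terms are indexed by active strings $w$. A given $w$ occurs for at most $j+1$ cherries $c$, each of which has two children. Summed over all leaves in this case, these terms contribute at most $2\lambda(\ell+1)\Psi(T)$.

\smallskip
Case 2: $u$ has a deeper neighbour, and either $|u|<j$, or $|u|=j$ and $u$ is shadowed. Then $h<j$ on $[u]$, so $F\ge\theta_j$ there. By \eqref{eq:incr},
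\[
I(u)\le(j+1)2^{-j}\theta_j\le(\ell+1)\int_{[u]}F\,dx.
\]

\smallskip
Case 3: $u$ has a deeper neighbour, $|u|=j$, and $u$ is active. The deepest neighbours of $u$ have depth $j+1$, and they are exactly the children of the elements of $B(u)\cap T$. So $c$ is uniform on $B(u)\cap T$. Write $k(w):=\#(B(w)\cap T)=j+1-m(w)$ for strings of length $j$. The terms of \eqref{eq:incr} with $m(w)\le m(u)$ sum to at most
\[
(j+1)\lambda2^{-j}f(u)\le\lambda(\ell+1)\int_{[u]}F\,dx.
\]
A term with $m(w)>m(u)$ is indexed by an active string, and the cherry $c$ is chosen with probability $1/k(u)\le1/k(w)$. For a given $w$, there are $k(w)$ choices of $c\in B(w)\cap T$, and for each of them at most $j+1$ choices of $u\in B(c)$. Summed over all leaves in this case, these terms contribute at most
\[
\sum_{w\text{ active},\ |w|\le\ell}(|w|+1)\lambda2^{-|w|}f(w)\le\lambda(\ell+1)\Psi(T).
\]

\smallskip
The zones $[u]$ are disjoint, so the terms charged to them in the three cases sum to at most $2\lambda(\ell+1)\Psi(T)$. Adding the remaining contributions from Cases 1 and 3 gives \eqref{eq:goal}. Since each leaf has probability at most $\kappa/n$ and $5\lambda=80$, the lemma follows.\qed

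\end{document}
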